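# The Gateva-Ivanova–Majid theorem by sorting

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gateva-Ivanova and Majid proved that a set-theoretic solution of the Yang–Baxter equation extends to its structure monoid and makes it a braided monoid. We derive this from one lemma on sorting coloured words, proved by a single induction. With three colours, the lemma gives the extension, the matched pair axioms and the Yang–Baxter equation at once. With two colours, it gives their factorisation theorem for regular extensions.

## 1. The theorem and its known proofs

We identify tuples with words. For a map $r:X^2\to X^2$, write $r(x,y)=({}^xy,x^y)$, and let $r_p$ apply $r$ in positions $p,p+1$ of a word.

The pair $(X,r)$ is a *solution* if $r_1r_2r_1=r_2r_1r_2$ on $X^3$. It is *left non-degenerate* if every map $y\mapsto{}^xy$ is bijective, and *right non-degenerate* if every map $x\mapsto x^y$ is bijective. Its *structure monoid* is
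$$S(X,r)=\langle X\mid xy={}^xy\;x^y\rangle .$$
This monoid is graded by length, and its part of degree one is $X$.

A *matched pair* $(S,T)$ of monoids is given by a map $T\times S\to S\times T$, $(a,u)\mapsto({}^au,a^u)$, such that
$$\begin{aligned}
&\text{(M0)}\quad (1,u)\mapsto(u,1), && (a,1)\mapsto(1,a),\\
&\text{(M1)}\quad {}^{ab}u={}^a({}^bu), && (ab)^u=a^{({}^bu)}\,b^u,\\
&\text{(M2)}\quad {}^a(uv)={}^au\;{}^{(a^u)}v, && a^{uv}=(a^u)^v .
\end{aligned}$$
It is *strong* if this map is bijective.

The main theorem of [GM] consists of Theorems 3.6 and 3.14 there. (We use the numbering of the arXiv version.)

**Theorem A.** *Let $(X,r)$ be any solution and $S=S(X,r)$. There is a unique map $r_S(u,v)=({}^uv,u^v)$ that extends $r$ and makes $(S,S)$ a matched pair. Moreover:*

- **(a)** *$|{}^uv|=|v|$, $|u^v|=|u|$ and $uv={}^uv\;u^v$ for all $u,v\in S$.*
- **(b)** *$(S,r_S)$ is a solution.*
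- **(c)** *$r_S$ is bijective, involutive, left non-degenerate or right non-degenerate if and only if $r$ has the same property.*

In [GM] the map $r$ is bijective, and the conclusion is phrased as "$S$ is a strong graded M3-monoid and a graded braided monoid". Cedó, Jespers and Verwimp [CJV, §2] noted that the construction does not need bijectivity. The converse in [GM, Theorem 3.23] follows by restricting to degree one.

**Known proofs.** The original proof builds the two actions in stages and checks the axioms separately. It uses ten auxiliary results, most of them inductions on length.

The simplest proof I know is Lebed's graphical one [L, Theorem 1(1)]. It extends $r$ to the free monoid by block crossings $X^m\times X^n\to X^n\times X^m$, and then passes to $S$. Written out in full, it needs three kinds of identities for block crossings:

1. product rules in each argument, to obtain (M1) and (M2);
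2. naturality in each argument, to descend to $S$;
3. the braid relation for three blocks, to obtain (b).

The printed proof is brief. It calls the first straightforward, proves the second by a picture, and takes the third as classical. It does not treat (c).

**What is new.** We replace all three verifications by one statement: a certain monoid, given by a presentation, factors uniquely as a product of three copies of $S$. The map $r_S$ is read off from this factorisation, so it is automatically well defined. The axioms and the Yang–Baxter equation follow by writing one element in two ways.

The same lemma gives the other principal result of [GM], on regular extensions (Theorem B below). There it replaces a separate double induction on braid diagrams. The proofs of Theorems A and B use no outside results.

**Credit.** The sorting argument is of the type used in Newman's diamond lemma [N] and in its version modulo an equivalence [H]. When all colours are distinct, it is the usual argument for Matsumoto's theorem on reduced words in symmetric groups.

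That unique factorisations give matched pairs goes back to Zappa and Szép. The link between triple factorisations and the Yang–Baxter equation appears in [GM, Theorem 3.22 and the discussion after it] and in [C]. There the triple product is built from exchange maps already known to satisfy the axioms. We reverse that order. To my knowledge, this route to Theorem A is new.

## 2. The sorting lemma

Let $(Z,r)$ be a solution with a partition $Z=Z_1\sqcup\dots\sqcup Z_k$ such that
$$r(Z_i\times Z_j)\subseteq Z_j\times Z_i\qquad\text{for all } i,j.$$
Letters in $Z_i$ have *colour* $i$. Each $Z_i$ is itself a solution, with structure monoid $S_i$.

A *move* is a step $w\to r_pw$ in which the colours $i,j$ in positions $p,p+1$ of $w$ satisfy $i\ge j$. It is *strict* if $i>j$. Let $P$ be the monoid of words in $Z$ modulo the congruence generated by moves. The defining relations of $S_i$ are moves, so we have homomorphisms $S_i\to P$.

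**Lemma.** *Multiplication $S_1\times\dots\times S_k\to P$ is a bijection.*

*Proof.* An *inversion* of a word is a pair of positions of which the left one has the larger colour. A strict move removes one inversion. Any other move leaves the sequence of colours unchanged.

Sort a word $w$ by repeatedly making the leftmost strict move. The result consists of blocks of colours $1,\dots,k$, possibly empty. Let $N(w)\in S_1\times\dots\times S_k$ be the tuple of their classes. The product of $N(w)$ equals $w$ in $P$, and sorting fixes sorted words. So $N$ gives the inverse of multiplication once we show that
$$N(w)=N(r_qw)\quad\text{for every move } w\to r_qw .$$

We use induction on the number of inversions of $w$. If there are none, the move takes place inside a block and does not change its class.

Otherwise let $w\to r_pw$ be the leftmost strict move. Then $N(w)=N(r_pw)$, so we may assume $q\ne p$. We have two chains of moves with a common end:
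$$\begin{array}{lll}
|p-q|\ge2: & w\to r_pw\to r_qr_pw, & w\to r_qw\to r_pr_qw;\\[2pt]
|p-q|=1: & w\to r_pw\to r_qr_pw\to r_pr_qr_pw,\quad & w\to r_qw\to r_pr_qw\to r_qr_pr_qw.
\end{array}$$
Indeed, in the second case the three colours involved satisfy $i\ge j\ge l$ and $i>l$. One chain runs through the colourings $ijl,\,jil,\,jli,\,lji$, and the other through $ijl,\,ilj,\,lij,\,lji$.

In both cases the move $r_qw\to r_pr_qw$ is strict. Thus $r_pw$ and $r_pr_qw$ have fewer inversions than $w$. The induction hypothesis, applied along the rest of the two chains, gives
$$N(w)=N(r_pw)=N(r_pr_qw).$$

Finally, $N(r_pr_qw)=N(r_qw)$. If $w\to r_qw$ is strict, this holds by induction. If not, it holds by definition, since the leftmost strict move of $r_qw$ is still at $p$. ∎

## 3. Proof of Theorem A

Take $Z=X\times\{1,2,3\}$, write $x_i$ for $(x,i)$, and set
$$r(x_i,y_j)=\big(({}^xy)_j,\,(x^y)_i\big).$$
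This is a solution, being the product of $r$ with the flip of colours. Each $S_i$ is a copy of $S$. Write $u\mapsto u_i$ for the corresponding homomorphism $S\to P$. The lemma says:

> Every element of $P$ equals $a_1b_2c_3$ for a unique $(a,b,c)\in S^3$.

**Definition of $r_S$.** Choose words for $u,v\in S$, give them colours $i>j$, and sort their concatenation. This produces elements ${}^uv,\,u^v\in S$, of lengths $|v|$ and $|u|$, with
$$u_i\,v_j=({}^uv)_j\,(u^v)_i\qquad(i>j).\tag{1}$$
The sorting steps are the same for all three pairs $i>j$. By unique factorisation, the result does not depend on the words chosen. This defines a map $r_S$ extending $r$.

**The axioms and (a).** Axiom (M0) is clear. By (1),
$$\begin{aligned}
(uv)_2\,w_1&=u_2\,({}^vw)_1\,(v^w)_2=\big({}^u({}^vw)\big)_1\,\big(u^{({}^vw)}\,v^w\big)_2,\\
u_2\,(vw)_1&=({}^uv)_1\,(u^v)_2\,w_1=\big({}^uv\;{}^{(u^v)}w\big)_1\,\big((u^v)^w\big)_2 .
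\end{aligned}$$
Unique factorisation gives (M1) and (M2). Forgetting colours is a homomorphism $P\to S$, and it turns (1) into $uv={}^uv\;u^v$.

**Proof of (b).** Use (1) three times to bring $u_3v_2w_1$ to the form $a_1b_2c_3$. There are two routes:
$$321\to231\to213\to123\qquad\text{and}\qquad 321\to312\to132\to123 .$$
The resulting triples $(a,b,c)$ are the two sides of the Yang–Baxter equation for $r_S$ at $(u,v,w)$. They are equal by unique factorisation.

**Uniqueness.** Since $X$ generates $S$, axioms (M0) and (M2) determine $r_S$ on $X\times S$ from $r$. Then (M0) and (M1) determine it on $S\times S$.

**Proof of (c).** Each property passes from $r_S$ to $r$ by restriction to degree one. We prove the other direction.

*Bijectivity and involutivity.* If $r$ is bijective, then $r^{-1}$ is a solution with the same monoid $S$. Let $P'$ be its three-colour monoid. Exchanging colours $1$ and $3$ turns the defining relations of $P$ into those of $P'$. Hence
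$$u_3v_1=a_1b_3\ \text{ in }P\quad\Longleftrightarrow\quad a_3b_1=u_1v_3\ \text{ in }P'.$$
So $(r^{-1})_S$ is the inverse of $r_S$. In particular, $r=r^{-1}$ implies $r_S=r_S^{-1}$.

*Non-degeneracy.* Here we use the idea of [GM, Lemma 3.16], which we need only for a single acting letter. Suppose $r$ is left non-degenerate.

For $x\in X$ and $w\in X^n$, sorting $x_2w_1$ applies $c=r_n\cdots r_1$. So ${}^xw$ is represented by the word $L_x(w)$ formed by the first $n$ letters of $c(xw)$. The recursion $L_x(yw')={}^xy\;L_{x^y}(w')$ can be inverted letter by letter, so $L_x$ permutes $X^n$. For $1\le p<n$,
$$c\,r_{p+1}=r_n\cdots(r_{p+1}r_pr_{p+1})\cdots r_1=r_n\cdots(r_pr_{p+1}r_p)\cdots r_1=r_p\,c .$$
Thus $L_x$ commutes with every $r_p$, and so does $L_x^{-1}$. Both therefore descend to $S$, and $w\mapsto{}^xw$ is a bijection of $S$. By (M1), so is $w\mapsto{}^uw$ for every $u\in S$.

Reading words from right to left gives the statement for right non-degeneracy. ∎

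## 4. Regular extensions

Theorem A is now proved. This section is a second application of the lemma.

Let $(X,r_X)$ and $(Y,r_Y)$ be disjoint bijective solutions with structure monoids $S$ and $T$, and let $Z=X\sqcup Y$. A *regular extension* is a map $r:Z^2\to Z^2$ that extends $r_X$ and $r_Y$ and restricts to mutually inverse bijections $Y\times X\rightleftarrows X\times Y$. Let $U=S(Z,r)$, defined by the same presentation whether or not $r$ is a solution.

For a matched pair $(S,T)$, the monoid $S\bowtie T$ is the set $S\times T$ with product $(u,a)(v,b)=(u\,{}^av,\ a^v\,b)$.

**Theorem B** ([GM, Theorem 4.28]). *A regular extension is a solution if and only if both of the following hold.*

- **(i)** *There is a strong matched pair $(S,T)$ extending $r|_{Y\times X}$ for which multiplication $S\bowtie T\to U$ is an isomorphism.*
- **(ii)** *There are matched pairs $(S,U)$ and $(U,T)$ extending the matched pairs $(S,S)$, $(S,T)$ and $(T,T)$.*

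*Proof.* Give $X$ colour $1$ and $Y$ colour $2$.

Suppose $r$ is a solution. The relations of $U$ coming from $X\times Y$ repeat those coming from $Y\times X$, so $U=P$. By the lemma, multiplication $S\times T\to U$ is bijective. In particular, $S$ and $T$ are submonoids of $U$.

Theorem A provides $r_U$. Since $r$ exchanges colours, $r_U$ and its inverse $(r^{-1})_U$ map $A\times B$ into $B\times A$ for all $A,B\in\{S,T,U\}$. The restrictions of $r_U$ are the required matched pairs, and they are strong. The identity $av={}^av\;a^v$ shows that $S\bowtie T\to U$ is a homomorphism.

Conversely, assume (i) and (ii). Call $w\in Z^3$ *good* if $r_1r_2r_1w=r_2r_1r_2w$. Words of one colour are good by hypothesis.

Let $\mu:Z^2\to U$ be multiplication, so that $\mu r=\mu$. By (M1), the matched pair $(S,U)$ sends $(zt,y)$ to $(1\times\mu)r_1r_2(z,t,y)$ for $z,t\in Z$ and $y\in X$. This value depends only on $y$ and the product $zt$. Hence, on $Y\times X\times X$,
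$$(1\times\mu)\,r_1r_2r_1=(1\times\mu)\,r_1r_2=(1\times\mu)\,r_2r_1r_2 .$$
Both $r_1r_2r_1$ and $r_2r_1r_2$ map this set into $X\times X\times Y$, where $1\times\mu$ is injective by (i). So words in $Y\times X\times X$ are good. The mirror argument, using (M2) for $(U,T)$, shows that words in $Y\times Y\times X$ are good.

Now let $\{p,q\}=\{1,2\}$. Suppose $w$ is good and has different colours in positions $p,p+1$. Then $r_pr_qw$ has different colours in positions $q,q+1$. Since $r^2$ fixes pairs of different colours,
$$r_qr_pr_q(r_pw)=r_q(r_qr_pr_qw)=r_pr_qw=r_pr_qr_p(r_pw).$$
So $r_pw$ is good. Every word of length three with two colours is reached by such steps from $Y\times X\times X$ or $Y\times Y\times X$. Hence all words in $Z^3$ are good. ∎

## Appendix. The structure group of a regular extension

Let $G_X$ be the group with the same presentation as $S(X,r_X)$, and define $G_Y$ and $G_Z$ likewise. Theorem 4.28 of [GM] adds that $G_Z=G_X\bowtie G_Y$ when $r$ is a solution, that is, multiplication $G_X\times G_Y\to G_Z$ is bijective.

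This addition is false without a further hypothesis. Let $|A|\ge2$, $X=A\times\{1\}$, $Y=A\times\{2\}$ and $r(a_i,b_j)=(a_j,b_i)$. This is a solution and a regular extension, and $G_X$ and $G_Y$ are free. In $G_Z$, the relations $a_2b_1=a_1b_2$ show that $a_1^{-1}a_2=b_2b_1^{-1}$ is independent of $a$. So multiplication is not injective.

The statement does hold for non-degenerate $r$, and slightly more generally.

**Proposition.** *Suppose a regular extension is a solution, each $\alpha\in Y$ acts bijectively on $X$ by $x\mapsto{}^\alpha x$, and each $x\in X$ acts bijectively on $Y$ by $\alpha\mapsto\alpha^x$. Then multiplication $G_X\times G_Y\to G_Z$ is bijective.*

*Proof.* Let $\Gamma$ be the group generated by $Z$ subject only to the relations $\alpha x=y\beta$, where $(\alpha,x)\in Y\times X$ and $r(\alpha,x)=(y,\beta)$. We first recall the standard normal form for such groups (compare [W]).

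Use free cancellation together with the rules
$$\alpha x\to y\beta,\qquad \alpha^{-1}y\to x\beta^{-1},\qquad \beta x^{-1}\to y^{-1}\alpha,\qquad \beta^{-1}y^{-1}\to x^{-1}\alpha^{-1}.$$
By the hypotheses, each word in $Y^{\pm1}X^{\pm1}$ is the left side of exactly one rule. Rewriting terminates, since each step either shortens the word or keeps its length and removes an inversion.

If $ab\to b'a'$ is a rule, so are $a'b^{-1}\to b'^{-1}a$ and $a^{-1}b'\to ba'^{-1}$. These resolve the only nontrivial overlaps, $abb^{-1}$ and $a^{-1}ab$. By Newman's lemma [N], a terminating, locally confluent system has unique normal forms. So $\Gamma=F_XF_Y$ with unique factorisation, where $F_X$ and $F_Y$ are the free groups on $X$ and $Y$.

Fix $\alpha\in Y$. For $w\in X^2$, write $r_2r_1(\alpha w)=w'\beta$. By hypothesis, $w\mapsto w'$ permutes $X^2$. The Yang–Baxter equation gives $r_2r_1(\alpha\,r(w))=r(w')\,\beta$, so in $\Gamma$
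$$\alpha\,\big(w\,r(w)^{-1}\big)\,\alpha^{-1}=w'\,r(w')^{-1}.$$
Thus conjugation by $F_Y$ permutes the defining relators of $G_X$. As $\Gamma=F_XF_Y$, their normal closure $K_X$ in $F_X$ is already normal in $\Gamma$. The mirror argument shows that $K_Y=\ker(F_Y\to G_Y)$ is normal in $\Gamma$.

Therefore $G_Z=\Gamma/K_XK_Y$, and multiplication is surjective. Suppose $ua$ and $vb$ have the same image in $G_Z$, where $u,v\in F_X$ and $a,b\in F_Y$. Then $(v^{-1}u)(ab^{-1})\in K_XK_Y$. Unique factorisation gives $v^{-1}u\in K_X$ and $ab^{-1}\in K_Y$, which proves injectivity. ∎
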